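\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,mathrsfs}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\Pp}{\mathscr P}
\newcommand{\Qq}{\mathscr Q}
\newcommand{\tP}{\widetilde{\mathscr P}}
\newcommand{\tW}{\widetilde W}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title[Generating series and conformal operads]
{Generating series and the Lie conformal superalgebra of a conformal operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Sole, Kac and Heluani that the
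invariants of a (pro-) conformal pseudo operad, or of a pseudo operad in any
pseudo tensor category, form a Lie algebra of the corresponding kind.
The computations with shuffles are replaced by evaluation on the product
$(1+x_1)\cdots(1+x_N)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:1}

Since the work of Gerstenhaber \cite{Ger63} and of Nijenhuis and Richardson
\cite{NR67}, the differential in the cohomology complex of an algebraic structure
has been viewed as the bracket with an odd element of a graded Lie superalgebra.
Operads supply such superalgebras. To a pseudo operad $\Pp$ one attaches the space
$W(\Pp)=\bigoplus_n\Pp(n)^{S_n}$, and its bracket is the supercommutator of
\begin{equation}\label{eq:box}
f\Box g=\sum_{\sigma\in S_{m,n-1}}(f\circ_1g)^{\sigma^{-1}}\,,
\qquad f\in\Pp(n),\ g\in\Pp(m)\,.
\end{equation}
Here $S_{a,b}\subset S_{a+b}$ consists of the shuffles, that is, the permutations
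with $\sigma(1)<\dots<\sigma(a)$ and $\sigma(a+1)<\dots<\sigma(a+b)$,
and $S_{a,-1}=\emptyset$. Vertex algebra cohomology arises in this way
\cite{Tam02,BDSHK19}.

In order to extend the basic complex of \cite{BKV99} to vertex algebras,
De Sole, Kac and Heluani \cite{DSKH24}, following Tamarkin \cite{Tam02}, studied
conformal pseudo operads. Their main theorem says that the invariants of a
conformal pseudo operad form a Lie conformal superalgebra \cite[Thm.3.5]{DSKH24}.
It has a version for pro-conformal pseudo operads \cite[Thm.4.10]{DSKH24} and one
for pseudo operads in an arbitrary pseudo tensor category \cite[Thm.6.27]{DSKH24}.
In this paper we prove all three directly from the axioms.

The essential point is that the associator $(f\Box g)\Box h-f\Box(g\Box h)$ is
supersymmetric in $g$ and $h$. We know of two earlier methods for proving this.
The first expands both terms as double sums and matches the summands.
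It is carried out with trees in \cite[Prop.4.1]{DR12}. In
\cite[Thm.3.4]{BDSHK19} it rests on bijections between sets of shuffles and on
identities for compositions of permutations, prepared in \cite[Sec.2]{BDSHK19}.
The proof in \cite{DSKH24} quotes these computations and follows the variables
$\lambda,\mu$ through them.
The second method proves Gerstenhaber's identity for the product
$\sum_if\circ_ig$, passes to coinvariants, and identifies the result with
\eqref{eq:box} by a symmetrization, rescaled by factorials; see
\cite[Sec.1.7]{KM01}, \cite{Tam02,LV12} and \cite[Rem.6.28]{DSKH24}.
It applies only to invariant $g$ and $h$, whereas these elements are arbitrary
in \cite[Thm.3.5(b)]{DSKH24}.

Our proof needs no matching of summands, no second product and no symmetrization.
We evaluate operations on words in distinct letters, and then on
$E=(1+x_1)\cdots(1+x_N)$. Definition \eqref{eq:box} becomes
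\begin{equation}\label{eq:intro1}
(f\Box g)(E)=f\big(g(E)E\big)\,.
\end{equation}
Adding a new first letter $y$ changes $E$ to $(1+y)E$. If we keep the terms
containing $y$ and put $y=h(E)$, we get
\begin{equation}\label{eq:intro2}
\big((f\Box g)\Box h\big)(E)=f\big(g(h(E)E)\,E\big)+f\big(g(E)\,h(E)\,E\big)\,.
\end{equation}
The first term is $(f\Box(g\Box h))(E)$, and the second is supersymmetric in $g,h$
when $f$ is symmetric. This is the whole computation.
Section \ref{sec:2} gives it a precise meaning in any pseudo operad.

The computation does not have to be repeated in the other settings.
In Sections \ref{sec:3}, \ref{sec:4} and \ref{sec:5} each of the three theorems
is obtained by applying the result of Section \ref{sec:2} to a suitable linear
pseudo operad. In the pro-conformal case one must exchange products with infinite
sums, although the definition in \cite{DSKH24} does not ask for continuity.
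We show that continuity is automatic.

Several ingredients are classical. The two terms of \eqref{eq:intro2} are the
nested and the disjoint insertions of \cite{Ger63}, which appear in all the proofs
mentioned above. Labelling the inputs of an operation by letters is standard
\cite{MSS02,LV12}. The ring of words without repeated letters occurs in
\cite{Mil54}, and $E$ is the generating series of the noncommutative elementary
symmetric functions of \cite{GKLLRT95}. The linear pseudo operad of
Section \ref{sec:3} is modelled on the coefficient algebra of a conformal algebra
\cite{Kac98,Kol06}, with exponentials in place of Laurent monomials; see also
\cite{Tam02}. That of Section \ref{sec:5} is the usual device of generalized
elements. The continuity lemma combines an argument of Specker \cite{Spe50} with
Baire's theorem, cf.\ \cite{Lad73}. What we have not found in the literature is the
proof by means of \eqref{eq:intro1} and \eqref{eq:intro2}.

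We work over a field $\F$ of characteristic $0$. The parity of a homogeneous
element $a$ of a superspace is denoted by $p(a)$. Spaces of operations of negative
arity are zero.

\section{Linear pseudo operads and generating series}\label{sec:2}

\subsection{Definition of a pseudo operad}

The group $S_n$ acts on words of length $n$ by
$\sigma(x_1\cdots x_n)=x_{\sigma^{-1}(1)}\cdots x_{\sigma^{-1}(n)}$,
moving the letter in position $i$ to position $\sigma(i)$.
Let $v$ be a word of length $n$ in which the letter $y$ occurs once, in position
$i$, and let $w$ be a word of length $m$. We write $v|_{y=w}$ for the word obtained
on replacing $y$ by $w$. For $\sigma\in S_n$ and $\tau\in S_m$, the permutation
$\sigma\circ_i\tau\in S_{n+m-1}$ is defined by the requirement that, for all such
$v$ and $w$,
\begin{equation}\label{eq:perm}
(\sigma\circ_i\tau)(v|_{y=w})=(\sigma v)|_{y=\tau w}\,.
\end{equation}

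\begin{definition}[\cite{Mar96}]\label{def:lin}
A (linear) \emph{pseudo operad} $\Pp$ consists of vector superspaces $\Pp(n)$,
$n\geq0$, with even right actions $f\mapsto f^\sigma$ of $S_n$, and of even
bilinear products $\circ_i\colon\Pp(n)\times\Pp(m)\to\Pp(n+m-1)$, $1\leq i\leq n$.
For $f\in\Pp(n)$, $g\in\Pp(m)$, $h\in\Pp(\ell)$, the axioms are
\begin{align}
f^\sigma\circ_ig^\tau&=(f\circ_{\sigma(i)}g)^{\sigma\circ_i\tau}
&&(\sigma\in S_n,\ \tau\in S_m)\,,\label{eq:equiv}\\
(f\circ_ig)\circ_jh&=f\circ_i(g\circ_{j-i+1}h)
&&(i\leq j<i+m)\,,\label{eq:nested}\\
(f\circ_ig)\circ_jh&=(-1)^{p(g)p(h)}(f\circ_jh)\circ_{\ell+i-1}g
&&(j<i)\,.\label{eq:disjoint}
\end{align}
\end{definition}

From now on $f,g,h$ have arities $n,m,\ell$ respectively.

\subsection{Evaluation on words}

Let $R=\bigoplus_{n\geq0}R_n$ be the free unital associative algebra on infinitely
many even letters, graded by length, modulo the words in which a letter is
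repeated. For $f\in\Pp(n)$ and $r\in R$, with component $r_n\in R_n$, put
$$
f(r)=f\otimes r_n\ \in\ \Pp(n)\otimes_{\F[S_n]}R_n\,.
$$
Thus the only relations, besides bilinearity, are $f^\sigma(v)=f(\sigma v)$.
Since $S_n$ permutes the basis words of $R_n$ freely, $f$ is determined by its
value $f(v)$ on any one word $v$ of $n$ distinct letters.

Let $v$ and $w$ be basis words of lengths $n$ and $m$. If the letter $y$ occurs in
$v$ in position $i$, and does not occur in $w$, we define the \emph{substitution}
\begin{equation}\label{eq:subst}
f(v)\big|_{y=g(w)}=(f\circ_ig)(v|_{y=w})\,,
\end{equation}
and we extend it bilinearly. Repeated substitutions are read from left to right.
The three axioms translate into the three parts of the next lemma.

\begin{lemma}\label{lem:subst}
\begin{enumerate}[(a)]
\item
The substitution \eqref{eq:subst} is well defined.
\item
If, among the words $v,w,u$, the letter $z$ occurs just in $v$ and the letter $y$
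just in $w$, then
$$
f(v)\big|_{z=g(w)}\big|_{y=h(u)}=f(v)\big|_{z=(g(w)|_{y=h(u)})}\,.
$$
\item
If the distinct letters $y$ and $z$ both occur just in $v$, then
$$
f(v)\big|_{z=g(w)}\big|_{y=h(u)}
=(-1)^{p(g)p(h)}f(v)\big|_{y=h(u)}\big|_{z=g(w)}\,.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:equiv} and \eqref{eq:perm},
$$
(f^\sigma\circ_ig^\tau)(v|_{y=w})
=(f\circ_{\sigma(i)}g)\big((\sigma v)|_{y=\tau w}\big)\,.
$$
So \eqref{eq:subst} respects the relations $f^\sigma(v)=f(\sigma v)$ and
$g^\tau(w)=g(\tau w)$, which proves (a).
In (b) and in (c) the two sides are operations evaluated on the same word.
Let $i$ be the position of $z$ in $v$, and $j$ the position of $y$ in $v|_{z=w}$.
In (b) the two operations are the two sides of \eqref{eq:nested}.
In (c) we may assume by symmetry that $y$ precedes $z$, and then they are the two
sides of \eqref{eq:disjoint}.
\end{proof}

For a finite ordered set of letters $X=\{x_1<\dots<x_N\}$, let
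$$
E=(1+x_1)\cdots(1+x_N)\ \in R\,.
$$
This is the sum of all increasing words in $X$, including the empty one.

\begin{lemma}\label{lem:E}
For all $f,g$, every $X$, and every letter $z\notin X$, we have
\begin{equation}\label{eq:key}
(f\Box g)(E)=f(zE)\big|_{z=g(E)}\,.
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side is the sum of $(f\circ_1g)(ww')$ over all pairs of disjoint
increasing words $w,w'$ of lengths $m$ and $n-1$.
Those words $ww'$ which are rearrangements of a given increasing word $v$ are, by
the definition of a shuffle, the words $\sigma^{-1}v$ with $\sigma\in S_{m,n-1}$.
They contribute $(f\Box g)(v)$.
\end{proof}

\subsection{The Lie superalgebra $W(\Pp)$}

Let $W(\Pp)=\bigoplus_{k\geq-1}W_k$, where $W_k=\Pp(k+1)^{S_{k+1}}$.
For arbitrary elements $f,g,h$ of $\Pp$, put
$$
(f,g,h)=(f\Box g)\Box h-f\Box(g\Box h)\,,\qquad
[f,g]=f\Box g-(-1)^{p(f)p(g)}g\Box f\,.
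$$

\begin{theorem}\label{thm:lin}
\begin{enumerate}[(a)]
\item
If $f\in W(\Pp)$, then $(f,g,h)=(-1)^{p(g)p(h)}(f,h,g)$ for all $g$ and $h$,
invariant or not.
\item
If $f,g\in W(\Pp)$, then $f\Box g\in W(\Pp)$.
\item
The bracket $[\cdot\,,\cdot]$ makes $W(\Pp)$ a $\Z_{\geq-1}$-graded Lie superalgebra.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $X$ with $n+m+\ell-2$ letters, so that operations of this arity are
determined by their values on $E$, and take two further letters $y,z$.
Apply \eqref{eq:key} to the ordered set $\{y<x_1<x_2<\cdots\}$, whose series is
$E+yE$. The terms containing $y$ give
$$
(f\Box g)(yE)=f(zE)\big|_{z=g(yE)}+f(zyE)\big|_{z=g(E)}\,,
$$
because words containing $y$ twice vanish. Now substitute $y=h(E)$.
By \eqref{eq:key}, the left-hand side becomes $((f\Box g)\Box h)(E)$.
By Lemma \ref{lem:subst}(b) and \eqref{eq:key}, the first term on the right becomes
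$f(zE)|_{z=(g\Box h)(E)}=(f\Box(g\Box h))(E)$. Hence
\begin{equation}\label{eq:assoc}
(f,g,h)(E)=f(zyE)\big|_{z=g(E)}\big|_{y=h(E)}\,.
\end{equation}
If $f$ is invariant, then $f(zyE)=f(yzE)$. By Lemma \ref{lem:subst}(c), the
right-hand side of \eqref{eq:assoc} is then
$$
(-1)^{p(g)p(h)}f(yzE)\big|_{y=h(E)}\big|_{z=g(E)}=(-1)^{p(g)p(h)}(f,h,g)(E)\,.
$$

(b) Take $X$ with $n+m-1$ letters. The value of an invariant operation on a word
depends only on the set of its letters. So $f(zE)$ and $g(E)$ do not depend on the
order chosen on $X$. By \eqref{eq:key}, $f\Box g$ takes the same value on all
orderings of $X$, that is, it is invariant.

(c) The bracket is skewsymmetric and respects the grading. Put
$A(f;g,h)=(f,g,h)-(-1)^{p(g)p(h)}(f,h,g)$. As for any bilinear product, expanding
the supercommutators gives
\begin{align*}
&[[f,g],h]-[f,[g,h]]+(-1)^{p(f)p(g)}[g,[f,h]]\\
&\quad=A(f;g,h)-(-1)^{p(f)p(g)}A(g;f,h)+(-1)^{p(h)(p(f)+p(g))}A(h;f,g)\,,
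\end{align*}
and this vanishes on $W(\Pp)$ by (a).
\end{proof}

\section{Conformal pseudo operads}\label{sec:3}

\subsection{Definitions}

\begin{definition}[\cite{DSKH24}]\label{def:conf}
A \emph{conformal pseudo operad} $\tP$ consists of vector superspaces $\tP(n)$,
$n\geq0$, each with an even right action of $S_n$ and an even operator $\partial$
commuting with it, and of even bilinear products
$\circ^i_\lambda\colon\tP(n)\times\tP(m)\to\tP(n+m-1)[\lambda]$, $1\leq i\leq n$.
These are sesquilinear,
\begin{equation}\label{eq:sesq}
(\partial f)\circ^i_\lambda g=(\lambda+\partial)(f\circ^i_\lambda g)\,,\qquad
f\circ^i_\lambda(\partial g)=-\lambda\,f\circ^i_\lambda g\,,
\end{equation}
and they satisfy
\begin{align}
f^\sigma\circ^i_\lambda g^\tau
&=(f\circ^{\sigma(i)}_\lambda g)^{\sigma\circ_i\tau}
&&(\sigma\in S_n,\ \tau\in S_m)\,,\label{eq:cequiv}\\
(f\circ^i_\lambda g)\circ^j_\mu h
&=f\circ^i_{\lambda+\mu}(g\circ^{j-i+1}_\mu h)
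&&(i\leq j<i+m)\,,\label{eq:cnested}\\
(f\circ^i_\lambda g)\circ^j_\mu h
&=(-1)^{p(g)p(h)}(f\circ^j_\mu h)\circ^{\ell+i-1}_\lambda g
&&(j<i)\,.\label{eq:cdisjoint}
\end{align}
\end{definition}

Setting $\lambda=\mu=0$ shows that the products $\circ^i_0$ make $\tP/\partial\tP$
a linear pseudo operad.
Let $\tW=\bigoplus_{k\geq-1}\tW_k$, where $\tW_k=\tP(k+1)^{S_{k+1}}$.
For arbitrary elements $f,g,h$ of $\tP$, put
\begin{align*}
f\Box_\lambda g
&=\sum_{\sigma\in S_{m,n-1}}(f\circ^1_{-\lambda-\partial}g)^{\sigma^{-1}}\,,\\
(f_\lambda g_\mu h)
&=(f\Box_\lambda g)\Box_{\lambda+\mu}h-f\Box_\lambda(g\Box_\mu h)\,,\\
[f_\lambda g]
&=f\Box_\lambda g-(-1)^{p(f)p(g)}g\Box_{-\lambda-\partial}f\,.
\end{align*}
When an expression containing $\partial$ is substituted for a variable, $\partial$
acts on the coefficients.

A \emph{Lie conformal superalgebra} \cite{Kac98} is a superspace $L$ with an even
operator $\partial$ and an even bilinear $\lambda$-bracket
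$L\times L\to L[\lambda]$ satisfying sesquilinearity, skewsymmetry and the Jacobi
identity:
\begin{gather*}
[\partial a_\lambda b]=-\lambda[a_\lambda b]\,,\qquad
[a_\lambda\partial b]=(\lambda+\partial)[a_\lambda b]\,,\\
[a_\lambda b]=-(-1)^{p(a)p(b)}[b_{-\lambda-\partial}a]\,,\\
[a_\lambda[b_\mu c]]-(-1)^{p(a)p(b)}[b_\mu[a_\lambda c]]
=[[a_\lambda b]_{\lambda+\mu}c]\,.
\end{gather*}

\subsection{A linear pseudo operad attached to $\tP$}\label{sec:Q}

Let $\Lambda=\Z\lambda\oplus\Z\mu\oplus\Z\nu$ be the group of integral linear forms
in three variables, and let
$$
\Qq(n)=\bigoplus_{\alpha\in\Lambda}
\tP(n)[\lambda,\mu,\nu]\big/(\partial+\alpha)\tP(n)[\lambda,\mu,\nu]\,,
$$
with $S_n$ acting on each summand. We denote by $u\,e^\alpha$ the class of $u$ in
the summand of index $\alpha$. All products on $\tP$ are extended
$\F[\lambda,\mu,\nu]$-bilinearly.

\begin{lemma}\label{lem:Q}
\begin{enumerate}[(a)]
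\item
The formula $ue^\alpha\circ_ive^\beta=(u\circ^i_\beta v)\,e^{\alpha+\beta}$ makes
$\Qq$ a linear pseudo operad.
\item
We have $ue^\alpha\,\Box\,ve^\beta=(u\Box_\alpha v)\,e^{\alpha+\beta}$ and
$[ue^\alpha,ve^\beta]=[u_\alpha v]\,e^{\alpha+\beta}$.
\item
Let $\omega=\lambda+\mu+\nu$. If $ue^\omega=0$, then
$u|_{\nu=-\lambda-\mu-\partial}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product is well defined because, by \eqref{eq:sesq},
$$
((\partial+\alpha)u)\circ^i_\beta v=(\partial+\alpha+\beta)(u\circ^i_\beta v)\,,
\qquad u\circ^i_\beta((\partial+\beta)v)=0\,.
$$
Axioms \eqref{eq:equiv}--\eqref{eq:disjoint} for $ue^\alpha,ve^\beta,we^\gamma$ are
\eqref{eq:cequiv}--\eqref{eq:cdisjoint} with $\beta,\gamma$ in place of
$\lambda,\mu$. This proves (a).
In the summand of index $\alpha+\beta$ we may replace $\beta$ by
$-\alpha-\partial$, which gives both formulas in (b).
The substitution in (c) annihilates the multiples of $\partial+\omega$.
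\end{proof}

\subsection{The Lie conformal superalgebra $\tW$}

Parts (a)--(d) of the following theorem are \cite[Thm.3.5]{DSKH24}.
Part (e) is the action used there to define the basic complex.

\begin{theorem}\label{thm:conf}
Let $\tP$ be a conformal pseudo operad.
\begin{enumerate}[(a)]
\item
For all $f,g$ we have $(\partial f)\Box_\lambda g=-\lambda\,f\Box_\lambda g$ and
$f\Box_\lambda(\partial g)=(\lambda+\partial)(f\Box_\lambda g)$.
\item
If $f\in\tW$, then
$(f_\lambda g_\mu h)=(-1)^{p(g)p(h)}(f_\lambda h_{-\lambda-\mu-\partial}\,g)$
for all $g$ and $h$.
\item
If $f,g\in\tW$, then all coefficients of $f\Box_\lambda g$ lie in $\tW$.
\item
The bracket $[\cdot\,_\lambda\,\cdot]$ makes $\tW$ a $\Z_{\geq-1}$-graded Lie
conformal superalgebra.
\item
The Lie superalgebra $W(\tP/\partial\tP)$ acts on $\tW$ by derivations, via
$(\ad\bar f)(g)=[f_\lambda g]|_{\lambda=0}$, where $f$ is any representative of
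$\bar f$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is \eqref{eq:sesq} with $-\lambda-\partial$ in place of $\lambda$, and it
implies that the bracket is sesquilinear. For the rest we apply
Theorem \ref{thm:lin} to $\Qq$, and remove $e^\omega$ by Lemma \ref{lem:Q}(c).
By Lemma \ref{lem:Q}(b),
$$
(fe^\lambda,ge^\mu,he^\nu)=(f_\lambda g_\mu h)\,e^\omega\,,\qquad
(fe^\lambda,he^\nu,ge^\mu)=(f_\lambda h_\nu g)\,e^\omega\,,
$$
so (b) follows from Theorem \ref{thm:lin}(a).
Since $fe^\lambda\,\Box\,ge^{\mu+\nu}=(f\Box_\lambda g)\,e^\omega$,
part (c) follows from Theorem \ref{thm:lin}(b).
In the same way, skewsymmetry in $W(\Qq)$ for $fe^\lambda,ge^{\mu+\nu}$, and the
Jacobi identity for $fe^\lambda,ge^\mu,he^\nu$, are the two remaining axioms needed
for (d).

For (e), the map $\bar f\mapsto fe^0$ is a morphism of pseudo operads
$\tP/\partial\tP\to\Qq$. It therefore gives a homomorphism of Lie superalgebras
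$W(\tP/\partial\tP)\to W(\Qq)$. The map $g\mapsto ge^\omega$ is injective, and
$$
[fe^0,ge^\omega]=\big((\ad\bar f)(g)\big)\,e^\omega\,.
$$
Hence $(\ad\bar f)(g)$ is invariant and independent of the representative, and
$\ad$ is a representation. It commutes with $\partial$ by sesquilinearity.
The Jacobi identity for $fe^0,ge^\lambda,he^{\mu+\nu}$ says that $\ad\bar f$ is a
derivation of the $\lambda$-bracket.
\end{proof}

In particular, an odd element $Y\in W_1(\tP/\partial\tP)$ with $[Y,Y]=0$ satisfies
$(\ad Y)^2=0$ on $\tW$. The pair $(\tW,\ad Y)$ is the basic cohomology complex.

\section{Pro-conformal pseudo operads}\label{sec:4}

\subsection{Restricted series}

Let $A=\varprojlim A_q$ be the limit of a sequence
$A_0\leftarrow A_1\leftarrow\cdots$ of superspaces with an even operator
$\partial$, and let $\pi_q\colon A\to A_q$ be the projections.
The subspaces $\ker\pi_q$ are a basis of neighbourhoods of $0$ for a complete
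metrizable topology on $A$. We call a formal power series over $A$
\emph{restricted} if its coefficients tend to $0$, or equivalently if every $\pi_q$
maps it to a polynomial. For the variables of a restricted series one may
substitute polynomials in $\partial$ and in the variables, since this can be done
in each $A_q$. The result is again restricted.

\begin{definition}[\cite{DSKH24}]
A \emph{pro-conformal pseudo operad} is given by the data and axioms of
Definition \ref{def:conf}, with two changes. Each $\tP(n)=\varprojlim\tP_q(n)$ is
the limit of a sequence of superspaces with commuting actions of $\partial$ and
$S_n$. The products $f\circ^i_\lambda g$ are restricted series, and the axioms are
identities of formal power series.

In the same way, a graded \emph{pro-Lie conformal superalgebra} is a projective
limit in each degree, and its $\lambda$-brackets are restricted series satisfying
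the three axioms of a Lie conformal superalgebra.
\end{definition}

\begin{lemma}\label{lem:cont}
Let $\tP$ be a pro-conformal pseudo operad, and let $f_j\to0$ in $\tP(n)$ and
$g_k\to0$ in $\tP(m)$. Then, for each $q$, we have
$\pi_q(f_j\circ^i_\lambda g_k)=0$ for all but finitely many pairs $(j,k)$.
\end{lemma}

\begin{proof}
Put $U=\tP_q(n+m-1)$ and $B(f,g)=\pi_q(f\circ^i_\lambda g)\in U[\lambda]$.
Fix either argument of $B$, and let $\varphi$ be the resulting linear function of
the other. We claim that $\varphi$ vanishes on some $\ker\pi_r$.

By \eqref{eq:sesq}, $\varphi(\partial a)=T\varphi(a)$, where $T$ is
$\lambda+\partial$ or $-\lambda$. In both cases $U[\lambda]=\bigoplus_{d\geq0}T^dU$,
so we may regard the values of $\varphi$ as polynomials in $T$.
If the claim fails, choose $a_r\in\ker\pi_r$ with $\varphi(a_r)\neq0$, and integers
$d_r\geq0$ with $d_{r+1}>d_r+\deg\varphi(a_r)$.
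The series $a=\sum_r\partial^{d_r}a_r$ converges, and the sum of its terms with
$r>s$ is divisible by $\partial^{d_{s+1}}$. Therefore
$$
\varphi(a)\equiv\sum_{r\leq s}T^{d_r}\varphi(a_r)\pmod{T^{d_{s+1}}}\,.
$$
The degree of the sum is at least $d_s$ and less than $d_{s+1}$.
So $\deg\varphi(a)\geq d_s$ for every $s$, which is impossible.

By the claim, the subspaces $\{f\mid B(f,\ker\pi_r)=0\}$, $r\geq0$, are closed and
cover $\tP(n)$. By Baire's theorem one of them has an interior point, and so is
open. Thus $B(\ker\pi_r,\ker\pi_r)=0$ for some $r$.
Only finitely many $f_j$ and $g_k$ lie outside $\ker\pi_r$. By the claim, each of
these pairs nontrivially with only finitely many terms of the other sequence.
\end{proof}

\subsection{The pro-Lie conformal superalgebra $\tW$}

\begin{theorem}\label{thm:pro}
Theorem \ref{thm:conf} holds for every pro-conformal pseudo operad, with
``pro-Lie'' in place of ``Lie'' in part (d).
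\end{theorem}

\begin{proof}
Define $\Qq$ as in Section \ref{sec:Q}, using restricted series in
$\lambda,\mu,\nu$ instead of polynomials. It is enough to check that
Lemma \ref{lem:Q} remains true, since the proof of Theorem \ref{thm:conf} then
applies word for word.

Let $u,v$ be restricted. By Lemma \ref{lem:cont}, the termwise product
$u\circ^i_tv$ is a restricted series in $\lambda,\mu,\nu,t$, and hence so are
$u\Box_tv$ and $[u_tv]$. Substituting linear forms from $\Lambda$ in a power series
involves only finite sums in each degree. So
\eqref{eq:sesq}--\eqref{eq:cdisjoint} extend termwise, and part (a) of the lemma
follows as before. If $c(t)$ is restricted, then so is $(c(s)-c(t))/(s-t)$.
Putting $s=\beta$ and $t=-\alpha-\partial$, we see that
$c(\beta)-c(-\alpha-\partial)$ is $\partial+\alpha+\beta$ times a restricted
series. This is what was used in part (b). Part (c) holds because the substitution
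$\nu=-\lambda-\mu-\partial$ is defined on restricted series.
\end{proof}

\section{Pseudo operads in pseudo tensor categories}\label{sec:5}

\subsection{Definitions}

An $\F$-linear \emph{pseudo tensor category} $\C$ \cite[Sec.1.1]{BD04} has a vector
space of operations $\C(\{K_s\}_{s\in S};L)$ for every object $L$ and every finite
nonempty family of objects $\{K_s\}$. It has identity operations, and associative
multilinear compositions, compatible with relabelling of the inputs.
Numbering the inputs gives the form of the definition used in \cite{DSKH24}.
Operations with no inputs will not be needed.

\begin{definition}[\cite{DSKH24}]
A \emph{pseudo operad in} $\C$ consists of objects $\Pp(n)$, $n\geq0$, with right
actions of $S_n$ by automorphisms, and of operations
$\circ_i\in\C(\Pp(n),\Pp(m);\Pp(n+m-1))$, $1\leq i\leq n$, satisfying
\eqref{eq:equiv}--\eqref{eq:disjoint} without the sign.
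In these axioms $f,g,h$ are now the labels of the inputs, and an exponent stands
for composition with the corresponding automorphism.
\end{definition}

Read in the same way, \eqref{eq:box} defines an operation
$\Box\in\C(\Pp(n),\Pp(m);\Pp(n+m-1))$.
As in \cite{DSKH24}, we assume that the objects of invariants exist. That is, if
$a_n$ is the average of the action of $S_n$, then $1-a_n$ has a kernel
$\iota_n\colon W_{n-1}\to\Pp(n)$. Since $a_n$ is idempotent, it factors as
$a_n=\iota_n\rho_n$, with $\rho_n\iota_n=1$. So composition with $\iota_n$
identifies the operations with values in $W_{n-1}$ with the $S_n$-invariant
operations with values in $\Pp(n)$.
The same applies to the objects of skew invariants $W^-_{n-1}$, for which the action
of $S_n$ is multiplied by the sign character.

\subsection{The Lie algebra $W$ in $\C$}

Operations on the graded objects $W=\bigoplus_kW_k$ and $W^-=\bigoplus_kW^-_k$ are
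given by their homogeneous components.

\begin{theorem}\label{thm:cat}
Let $\Pp$ be a pseudo operad in a pseudo tensor category $\C$.
\begin{enumerate}[(a)]
\item
The operation $\Box$ restricts to $W$, and $\Box-\Box^{(12)}$ makes $W$ a
$\Z_{\geq-1}$-graded Lie algebra in $\C$. Here $(12)$ exchanges the two inputs.
\item
The same holds for $W^-$, if the term of index $\sigma$ in \eqref{eq:box} is
multiplied by $\sgn\sigma$, and the bracket and the Lie algebra axioms are taken
with Koszul signs, $W^-_k$ having parity $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix arities $n_1,n_2,n_3$, put $K_s=W_{n_s-1}$, and let
$$
\Qq(n)=\bigoplus_{\emptyset\neq S\subset\{1,2,3\}}
\C\big(\{K_s\}_{s\in S};\Pp(n)\big)\,,
$$
with $S_n$ acting through $\Pp(n)$. For $u,v$ in the summands of indices $S,S'$,
let $u\circ_iv$ be the composite $\circ_i(u,v)$ if $S\cap S'=\emptyset$, and $0$
otherwise. Then $\Qq$ is a purely even linear pseudo operad. Indeed, both sides of
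each axiom vanish unless the index sets involved are pairwise disjoint. If they are
disjoint, the axiom is that of $\Pp$, composed with the given operations.

The morphism $\iota_{n_s}$ is an invariant element $f_s\in\Qq(n_s)$, lying in the
summand of index $\{s\}$. The element $f_1\Box f_2$ is the restriction of $\Box$ to
$K_1,K_2$. It is invariant by Theorem \ref{thm:lin}(b), so it takes values in
$W_{n_1+n_2-2}$. Skewsymmetry and the Jacobi identity for $f_1,f_2,f_3$ in $W(\Qq)$
are exactly the components of these axioms for $W$ with inputs $K_1,K_2,K_3$.

(b) Define $\Qq$ with $K_s=W^-_{n_s-1}$, and pass to its operadic suspension: give
$\Qq(n)$ the parity $n-1$, multiply the action of $S_n$ by the sign character, and
multiply $\circ_i$ on $\Qq(n)\times\Qq(m)$ by $(-1)^{(i-1)(m-1)}$.
The two sides of \eqref{eq:nested} acquire the same sign. Those of
\eqref{eq:disjoint} acquire signs differing by $(-1)^{(m-1)(\ell-1)}$, as required.
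Axiom \eqref{eq:equiv} is preserved because
$$
\sgn(\sigma\circ_i\tau)=(-1)^{(m-1)(\sigma(i)-i)}\sgn\sigma\,\sgn\tau\,.
$$
Indeed, each inversion of $\sigma$ involving $i$ gives $m$ inversions of
$\sigma\circ_i\tau$, and the number of such inversions of $\sigma$ is congruent to
$\sigma(i)-i$ modulo $2$. So the suspension is a pseudo operad. Its invariants are
the skew invariants of $\Qq$, and we conclude as in (a).
\end{proof}

\begin{remark}
Theorem \ref{thm:cat} is \cite[Thm.6.27]{DSKH24}. We have treated both sign
conventions because that paper refers to skew invariants in this setting, and uses
ordinary invariants in the conformal case.

In \cite[Sec.6.2]{DSKH24} the product $\Box$ is written as an average over $i$ of
shuffle sums of $\circ_i$. Its $i$-th term has to be read with the inputs of $g$
moved to the front, that is, as $(f\circ_ig)^{\gamma\circ_11}$ with $\gamma(1)=i$.
By \eqref{eq:equiv} this equals $f\circ_1g$ for invariant $f$, so the average is
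\eqref{eq:box}. Without this reordering the product would not preserve invariants.
For example, on symmetric bilinear maps $f,g$ it would give
$\frac12\big(3f(a,g(b,c))+2f(b,g(a,c))+f(c,g(a,b))\big)$.
\end{remark}

\end{document}
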